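# A second elliptic family of self-dual biorthogonal rational functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pencil of elliptic Heun operators is shown to have rational eigenfunctions that obey a recurrence of $R_{II}$ type, are self-dual and, after truncation, are biorthogonal. They depend on four parameters, live on the grid $\pm\,\mathrm{sn}$, and are neither special cases nor limits of the functions of Spiridonov and Zhedanov. The direct analog of Leonard's theorem for $R_{II}$ recurrences is therefore false. The law that replaces it for the grid is found: from some index on, the grid of any dual pair is either biquadratic or a doubled biquadratic grid.

## 1. Introduction

The aim of this paper is to decide whether the elliptic functions of Spiridonov and Zhedanov, together with their limits, exhaust the rational functions that have Leonard's duality. We shall see that they do not. We construct a second elliptic family, and then show that its kind of grid is the only one that had been missed.

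Leonard's theorem [2, 3] says that orthogonal polynomials whose duals are again orthogonal polynomials are the $q$-Racah or Askey–Wilson polynomials or their limits. For biorthogonal rational functions, the three-term recurrence becomes a generalized eigenvalue problem for two tridiagonal matrices, called a recurrence of $R_{II}$ type [5, 6]. Spiridonov and Zhedanov found self-dual solutions given by the elliptic series ${}_{12}V_{11}$ [7, 8]. These have since been expected to play the part that Leonard's theorem gives to the $q$-Racah polynomials. They head the self-dual rational functions in the scheme of [10], and their limits are studied in [11].

Partial results support this expectation. A divided difference operator that lowers the number of poles forces the poles onto an elliptic grid [9]. Polynomial solutions of a second order difference equation force an Askey–Wilson grid [13]. Irreducible Leonard trios of $q$-Racah type lead to Wilson's rational functions [12], but the general classification is described there as out of reach.

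Our method comes from the work of Vinet and Zhedanov on the Heun operator of Hahn type [1]. There, difference operators are singled out by their effect on a flag of functions and act with few diagonals on a Pochhammer basis, and a linear pencil of two of them has biorthogonal rational eigenfunctions. Operators that shift poles were treated in this way in [14]. We apply the idea to a pencil that couples the even and odd parts of a function, as Dunkl operators do for the Bannai–Ito polynomials [17]. Read backwards, the same two-diagonal action determines the possible grids.

Two limits on the scope should be stated. First, every second function of the new family loses one pole by cancellation. The example satisfies the usual $R_{II}$ conditions, but it lies outside the narrower class in which the $n$th function has exact degree $n$. Section 7 shows that this is unavoidable for a new grid. Second, our general theorem classifies the grids, not the functions that live on them.

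The paper is organized as follows. Section 2 fixes the definitions and states the results. The Heun operators are built in Section 3 and their pencil is solved in Section 4. Section 5 gives the biorthogonality. Sections 6 and 7 determine the grids of arbitrary dual pairs, and Section 8 concludes.

## 2. Basic properties of dual pairs

Let $R_{-1}=0$, $R_0=1$ and
$$
(z-\alpha_{n+1})R_{n+1}(z)=\ell_n(z)R_n(z)+u_n(z-\beta_n)R_{n-1}(z),\qquad n\ge0, \tag{2.1}
$$
where $u_n\ne0$ and $\deg \ell_n\le1$. Möbius transformations of $z$ preserve this form, so all distinguished points may be taken finite. Orthogonal polynomials correspond to the case where all $\alpha_n,\beta_n$ equal the image of $\infty$. The numerators $P_n=R_n\prod_{k=1}^n(z-\alpha_k)$ satisfy
$$
P_{n+1}=\ell_nP_n+u_n(z-\alpha_n)(z-\beta_n)P_{n-1}. \tag{2.2}
$$
We impose two conditions, both automatic for orthogonal polynomials.

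**(i)** $P_n(\alpha_n)P_n(\beta_n)\ne0$ for $n\ge1$.

**(ii)** No nonzero solution over $\mathbb C(z)$ of the equations (2.1) with $n\ge1$ vanishes at two different indices $n\geq 0$.

Condition (i) is that of Ismail and Masson [5]. By induction in (2.2), it makes $P_n$ and $P_{n+1}$ coprime. Condition (ii) excludes two-term relations hidden in (2.1).

Two such sequences $R_n$ and $R_x^*$ form a *dual pair* if
$$
R_n(\mu_x)=R^*_x(\lambda_n),\qquad n,x\ge0. \tag{2.3}
$$
Here the $\mu_x$ are distinct and differ from all $\alpha_k$, and the $\lambda_n$ are distinct and differ from all $\alpha_k^*$. We call $(\mu_x)$ the *grid*.

A sequence $(\mu_x)$ is *biquadratic* if $\Phi(\mu_x,\mu_{x+1})=0$ for all $x$, where $\Phi\neq0$ is a symmetric polynomial of degree at most two in each variable. This property survives Möbius transformations. It also survives limits, as one sees by normalizing the coefficients of $\Phi$.

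The grid of the Spiridonov–Zhedanov functions consists of the values of an elliptic function of order two along an arithmetic progression, so it is biquadratic [9, 10]. Moreover $R_1(\mu_x)$ is a Möbius image of $\mu_x$. Hence *a dual pair whose matrix $R_n(\mu_x)$ is an entrywise limit of Spiridonov–Zhedanov matrices has a biquadratic grid.*

Write
$$
[t]=\theta_1(t|\tau),\qquad \langle t\rangle=\theta_4(t|\tau),\qquad s(t)=[t]/\langle t\rangle .
$$
Up to scaling, $s$ is Jacobi's function sn. "Generic" will mean outside a countable union of proper analytic subsets.

**Theorem 1.** *For every $\tau$ and generic $\sigma,\delta,h$, the functions (4.8) below form a dual pair with $R^*_n=R_n$ and*
$$
\lambda_n=\mu_n,\qquad \mu_{2j}=s(\sigma+jh),\qquad \mu_{2j+1}=-s(\sigma+jh).
$$
*No tail of this grid is biquadratic. The pair is therefore neither a member nor a limit of the Spiridonov–Zhedanov family. For every $N\ge5$ it has a biorthogonal truncation of size $2N+2$ whose grid is not biquadratic.*

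**Theorem 2.** *For every dual pair there is an index $x_0$ such that one of the following holds.*

*(a) The sequence $(\mu_x)_{x\ge x_0}$ is biquadratic.*

*(b) After a Möbius transformation, $\mu_{x_0+2j+1}=-\mu_{x_0+2j}$ for all $j\ge0$, and the sequence $(\mu_{x_0+2j}^2)_{j\ge0}$ is biquadratic.*

Theorem 2 assumes nothing about the multiplicities of the poles or the exact degrees of the functions.

## 3. Construction of the Heun operators

We use the following standard facts [19]. The function $[t]$ is odd and $\langle t\rangle$ is even. Under $t\to t+\pi$ the first changes sign and the second is unchanged. Under $t\to t+\pi\tau$ both are multiplied by $-e^{-i\pi\tau-2it}$. Finally,
$$
\langle0\rangle^2[u+t][u-t]=\langle u\rangle^2\langle t\rangle^2\big(s(u)^2-s(t)^2\big). \tag{3.1}
$$

Put
$$
t_k=\sigma+kh,\quad v_k=t_k-\delta,\quad m_k=s(t_k),\quad a_k=s(t_k-\delta),\quad b_k=s(t_k+\delta).
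$$
For generic parameters, the numbers $\pm m_k,\pm a_k,\pm b_k$ are finite, nonzero and distinct. The role of the Pochhammer basis is played by
$$
\varphi_k(z)=\frac{\prod_{j=0}^{k-1}(m_j^2-z^2)}{\prod_{j=0}^{k}(a_j^2-z^2)},\qquad
e_k(t)=\frac{\prod_{j=0}^{k-1}[t_j+t][t_j-t]}{\prod_{j=0}^{k}[v_j+t][v_j-t]}.
$$
By (3.1), there are nonzero constants $\kappa_k$ with
$$
\langle t\rangle^2e_k(t)=\kappa_k\varphi_k(s(t)),\qquad \kappa_{k+1}/\kappa_k=\langle t_k\rangle^2/\langle v_{k+1}\rangle^2. \tag{3.2}
$$

Let $\bar t=-t-h$. On even functions $f$, define
$$
W_if(t)=w_i(t)[v_0+t]f(t)-w_i(\bar t\,)[v_0+\bar t\,]f(\bar t\,),
$$
where
$$
\begin{aligned}
w_1&=[t+h-\sigma]\,\langle t\rangle\,\langle t+\delta\rangle, & w_2&=[t+h-\sigma]\,[t]\,[t+\delta],\\
w_3&=\langle t+h-\sigma\rangle\,[t]\,\langle t+\delta\rangle, & w_4&=\langle t+h-\sigma\rangle\,\langle t\rangle\,[t+\delta].
\end{aligned}
$$
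Up to a gauge factor these are Sklyanin operators, whose action on bases of this kind is known [15, 16]. The particular choice of the four is what matters here. Set $\{c\}=[c-t][c-\bar t\,]$ and
$$
E_k(t)=[2t+h]\,\frac{\prod_{j=0}^{k-1}\{t_j\}}{\prod_{j=0}^{k}\{v_j\}},\qquad E_{-1}=0.
$$

**Proposition 1.** *The four operators are two-diagonal between the same two bases:*
$$
[t_k+v_k]\,W_ie_k=w_i(v_k)\,[\sigma+v_k]\,E_k+w_i(-t_k)\,[kh]\,E_{k-1}. \tag{3.3}
$$

*Proof.* Since $[t_j+t]=[t_{j-1}-\bar t\,]$, and likewise for $v_j$, we have
$$
w_i(t)[v_0+t]e_k(t)=E_k(t)g(t),\qquad g(t)=\frac{w_i(t)\,[\sigma+t]\,[v_{k+1}+t]}{[t_k+t]\,[2t+h]}.
$$
As $E_k(\bar t\,)=-E_k(t)$, it follows that $W_ie_k=E_k\cdot(g(t)+g(\bar t\,))$.

The function $g$ has periods $\pi$ and $\pi\tau$. Indeed, each $w_i$ has an odd number of factors $[\,\cdot\,]$, and the shifts add up to
$$
(h-\sigma+\delta)+\sigma+v_{k+1}-t_k=2h.
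$$
The zeros of $[2t+h]$ are the fixed points of $t\to\bar t$ on the torus, and an invariant function cannot have a simple pole at such a point. So $g(t)+g(\bar t\,)$ has at most simple poles, at the two zeros of $\{t_{k-1}\}$. Therefore
$$
g(t)+g(\bar t\,)=A+B\,\{v_k\}/\{t_{k-1}\},
$$
with $B=0$ when $k=0$.

At $t=v_k$, both $g(\bar t\,)$ and $\{v_k\}$ vanish. This gives $A=w_i(v_k)[\sigma+v_k]/[t_k+v_k]$. The residue at $t=-t_k$ gives $B=w_i(-t_k)[kh]/[t_k+v_k]$. Finally $E_k\{v_k\}/\{t_{k-1}\}=E_{k-1}$ for $k\geq1$. ∎

Only two values of $w_i$ enter (3.3). From $w_2/w_1=s(t)s(t+\delta)$ and $w_4/w_3=s(t+\delta)/s(t)$ we obtain
$$
\frac{w_2}{w_1}(v_k)=\frac{w_2}{w_1}(-t_k)=m_ka_k,\qquad \frac{w_4}{w_3}(v_k)=\frac{m_k}{a_k},\qquad \frac{w_4}{w_3}(-t_k)=\frac{a_k}{m_k}. \tag{3.4}
$$

## 4. The generalized eigenvalue problem and its rational solutions

Define $c_0=1$ and
$$
\frac{c_{k+1}}{c_k}=\frac{[t_{k+1}+v_{k+1}]\,[\sigma+v_k]\,[v_k]\,\langle (k+1)h-\delta\rangle\,\langle t_k\rangle^3}{[t_k+v_k]\,[(k+1)h]\,[t_{k+1}]\,\langle\sigma+t_k\rangle\,\langle v_{k+1}\rangle^3}. \tag{4.1}
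$$
Our main object is the kernel
$$
K(z,\lambda)=\sum_{k\ge0}c_k\,(z\lambda+m_ka_k)\,\varphi_k(z)\varphi_k(\lambda). \tag{4.2}
$$
It is used only when one argument equals some $\pm m_n$, in which case the sum stops at $k=n$. Clearly $K(z,\lambda)=K(\lambda,z)=K(-z,-\lambda)$.

Fix $\lambda=\pm m_n$ and put
$$
\gamma_k=c_k\varphi_k(\lambda)/\kappa_k,\qquad F=\sum_k m_ka_k\gamma_ke_k,\qquad G=\lambda\sum_k\gamma_ke_k.
$$
By (3.2),
$$
K(\pm s(t),\lambda)=\langle t\rangle^2\big(F(t)\pm s(t)G(t)\big). \tag{4.3}
$$
Up to simple factors, $F$ and $G$ are ${}_{12}V_{11}$ series with special parameters. The new functions come from combining them as in (4.3).

**Proposition 2.** *The pair $(F,G)$ solves the generalized eigenvalue problem*
$$
W_2G=\lambda W_1F,\qquad W_4F=\lambda W_3G. \tag{4.4}
$$

*Proof.* By (3.3) and (3.4), $W_2e_k=m_ka_kW_1e_k$. This is the first equation. The same formulas show that the coefficient of $E_k$ in $\lambda W_3G-W_4F$ is
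$$
\gamma_k(\lambda^2-m_k^2)\frac{w_3(v_k)[\sigma+v_k]}{[t_k+v_k]}+\gamma_{k+1}(\lambda^2-a_{k+1}^2)\frac{w_3(-t_{k+1})[(k+1)h]}{[t_{k+1}+v_{k+1}]}.
$$
Here
$$
w_3(v_k)=\langle(k+1)h-\delta\rangle[v_k]\langle t_k\rangle,\qquad w_3(-t_{k+1})=-\langle\sigma+t_k\rangle[t_{k+1}]\langle v_{k+1}\rangle.
$$
The coefficient therefore vanishes by (3.2) and (4.1). ∎

We now turn (4.4) into a recurrence. Let
$$
X_\pm(t)=(\lambda\mp s(t+\delta))K(\pm s(t),\lambda),\qquad Y_\pm(t)=(\lambda\mp s(t-\delta))K(\pm s(t),\lambda),
$$
so that $X_\pm(\bar t\,)=Y_\mp(t+h)$. By (4.3),
$$
\begin{aligned}
\lambda w_1F-w_2G&=\frac{[t+h-\sigma]\langle t+\delta\rangle}{2\langle t\rangle}(X_++X_-),\\
\lambda w_3G-w_4F&=\frac{\langle t+h-\sigma\rangle\langle t+\delta\rangle}{2\langle t\rangle}(X_+-X_-).
\end{aligned}
$$
Equations (4.4) say that these two expressions, multiplied by $[v_0+t]$, are invariant under $t\to\bar t$. That is,
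$$
\begin{aligned}
[t+\sigma]\,(Y_++Y_-)(t+h)&=\omega(t)\,[t+h-\sigma]\,(X_++X_-)(t),\\
\langle t+\sigma\rangle\,(Y_+-Y_-)(t+h)&=\omega(t)\,\langle t+h-\sigma\rangle\,(X_+-X_-)(t),
\end{aligned} \tag{4.5}
$$
where
$$
\omega(t)=\frac{[t+v_0]\,\langle t+\delta\rangle\,\langle t+h\rangle}{[t+h-v_0]\,\langle t+h-\delta\rangle\,\langle t\rangle}.
$$

Define $A_j$ and $B_j$ by
$$
A_j+B_j=\omega(t_j)\frac{[(j+1)h]}{[\sigma+t_j]},\qquad A_j-B_j=\omega(t_j)\frac{\langle(j+1)h\rangle}{\langle\sigma+t_j\rangle},
$$
and let $K_j^\pm(z)=K(\pm m_j,z)$. Taking $t=t_j$ in (4.5) gives a relation between rational functions of $\lambda$ that holds at infinitely many points. We have thus proved the following.

**Proposition 3.** *Identically in $z$,*
$$
(z\mp a_{j+1})K^\pm_{j+1}=A_j(z\mp b_j)K_j^\pm+B_j(z\pm b_j)K_j^\mp. \tag{4.6}
$$

The initial values, read from (4.2), are
$$
K_0^\pm(z)=\frac{m_0}{a_0^2-m_0^2}\cdot\frac1{a_0\mp z}. \tag{4.7}
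$$
The recurrence has the two-by-two block form familiar from CMV matrices [18].

Now let $\mu_{2j}=m_j$ and $\mu_{2j+1}=-m_j$. Put $S_n(z)=K(\mu_n,z)$ and
$$
R_n(z)=\frac{K(\mu_n,z)\,K(\mu_0,\mu_0)}{K(\mu_0,z)\,K(\mu_n,\mu_0)}. \tag{4.8}
$$
By (4.7), $R_n$ is a nonzero constant times $(z-a_0)S_n$. The symmetry of $K$ gives the duality $R_n(\mu_x)=R_x(\mu_n)$.

*Proof of Theorem 1, apart from the truncation.* We check in turn the recurrence, the two conditions and the grid.

*The recurrence.* For $i<j$, the product
$$
\prod_{l=i}^{j-1}\frac{A_l+B_l}{A_l-B_l}=\prod_{l=i}^{j-1}\frac{s((l+1)h)}{s(\sigma+t_l)} \tag{4.9}
$$
is a nonconstant function of $\sigma$. Generically it therefore differs from $0,\infty$ and $\pm1$. In particular $A_j$, $B_j$ and $A_j^2-B_j^2$ are nonzero. Equations (4.7) and (4.6) give
$$
\begin{aligned}
(z+a_0)S_1&=-(z-a_0)S_0,\\
(z-a_{j+1})S_{2j+2}&=B_j(z+b_j)S_{2j+1}+A_j(z-b_j)S_{2j},\\
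(z+a_{j+1})S_{2j+3}&=\frac{B_j}{A_j}(z-a_{j+1})S_{2j+2}+\frac{A_j^2-B_j^2}{A_j}(z+b_j)S_{2j+1},
\end{aligned}
$$
the last two lines being equivalent to (4.6). Hence the $R_n$ satisfy (2.1), with
$$
\alpha_{2j}=a_j,\qquad \alpha_{2j+1}=-a_j,\qquad \beta_{2j+1}=b_j,\qquad \beta_{2j+2}=-b_j.
$$

*Condition (i).* The last term of (4.2) shows that $K_j^\pm$ has a pole at $\pm a_j$. So $P_n(\alpha_n)\ne0$.

By (4.6), $K^+_{j+1}(-b_j)$ is a nonzero multiple of $K_j^+(-b_j)=K_j^-(b_j)$. It thus remains to show that $K_j^-(b_j)\ne0$. Rescale so that $K_0^\pm=\pm1/(z\mp a_0)$. Then (4.6) exhibits $K_j^-(b_j)$ as a meromorphic function of $\delta$ that is regular at $\delta=0$. At that point $a_l=b_l=m_l$ for all $l$, and (4.6) is solved by
$$
K_j^\pm=\pm\frac{\prod_{l<j}(A_l-B_l)}{z\mp m_j}.
$$
So $K_j^-(b_j)$ is nonzero at $\delta=0$, and hence for generic $\delta$.

*Condition (ii).* Consider the invertible matrix that carries a solution of (4.6) from level $i$ to level $j>i$. As $z\to\infty$, its entries tend to
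$$
\tfrac12\Big(\prod_{l=i}^{j-1}(A_l+B_l)\pm\prod_{l=i}^{j-1}(A_l-B_l)\Big),
$$
which are nonzero by (4.9). A nonzero solution with a vanishing component at level $i$ therefore has no other vanishing component at that level or later.

*The grid.* Suppose that $\Phi(\mu_x,\mu_{x+1})=0$ for $0\le x\le9$. The polynomial $\Phi(z,-z)$ has degree at most four and vanishes at $m_0,\dots,m_4$. Hence $\Phi=(z+z')\Psi(z,z')$, with $\Psi$ of degree at most one in each variable.

The function $\Psi(-s(t),s(t+h))$ is elliptic of order at most four, with periods $2\pi$ and $\pi\tau$. It vanishes at $t_0,\dots,t_4$, and so it vanishes identically. Replacing $t$ by $\pi-t$ gives $\Psi(-s(t),s(t-h))=0$ as well. For generic $t$, the linear function $\Psi(-s(t),\cdot)$ then has two distinct zeros. Thus $\Psi=0$ and $\Phi=0$.

The same argument applies to any tail of the grid. ∎

The cancellation announced in the Introduction is visible in (4.2): for $j\ge1$, the function $R_{2j+1}$ has no pole at $\alpha_{2j}=a_j$.

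## 5. Truncation and biorthogonality

Let $2\sigma+Nh=\pi\tau/2$, so that $\langle\sigma+t_N\rangle=0$, and let $h,\delta$ be generic. The coefficients $c_0,\dots,c_N$ remain finite and nonzero. By continuity in $\sigma$, (4.5) still holds for $\lambda=\pm m_n$ with $n\le N$, and (4.6) still holds for $j<N$.

The checks of Section 4 remain valid for indices up to $2N+1$. The only change is that (4.9) now equals $\prod_l s((l+1)h)\,s((l-N)h)$, which is a nonconstant function of $h$. In particular the grid is not biquadratic when $N\ge5$.

For $\lambda\in\{\mu_0,\dots,\mu_{2N+1}\}$, equation (4.7) and the second line of (4.5) give the boundary conditions
$$
Y_+(t_0)+Y_-(t_0)=0,\qquad X_+(t_N)-X_-(t_N)=0. \tag{5.1}
$$

Let a tilde denote the change $\delta\to-\delta$, which fixes the grid and exchanges $a_j$ with $b_j$. The definitions of $A_j$ and $B_j$ show that
$$
q_j:=(A_j+B_j)(\tilde A_j-\tilde B_j)=(A_j-B_j)(\tilde A_j+\tilde B_j).
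$$
Put $\Omega_j=(b_j-a_j)/(q_0\cdots q_{j-1})$.

**Proposition 4.** *For $0\le n,n'\le2N+1$,*
$$
\sum_{x=0}^{2N+1}\Omega_{\lfloor x/2\rfloor}\,K(\mu_x,\mu_n)\,\tilde K(\mu_x,\mu_{n'})=H_n\delta_{nn'},\qquad H_n\ne0 .
$$

*Proof.* Form $X,Y$ with $\lambda=\mu_n$ and $\tilde X,\tilde Y$ with $\lambda'=\mu_{n'}$. Let $Q^X_j$ be the value at $t_j$ of
$$
X_+\tilde X_+-X_-\tilde X_-=\tfrac12(X_++X_-)(\tilde X_+-\tilde X_-)+\tfrac12(X_+-X_-)(\tilde X_++\tilde X_-),
$$
and define $Q_j^Y$ in the same way. By (4.5), $Q^Y_{j+1}=q_jQ^X_j$. By (5.1), $Q_0^Y=Q_N^X=0$. Expanding the linear factors gives
$$
Q_j^X-Q_j^Y=(\lambda-\lambda')(b_j-a_j)\sum_\pm K_j^\pm(\lambda)\tilde K_j^\pm(\lambda').
$$
Divide by $q_0\cdots q_{j-1}$ and sum over $j$. The left side telescopes to zero, which proves the claim for $n\ne n'$.

The values of the functions $\varphi_k(z)$ and $z\varphi_k(z)$, $k\le N$, on the grid form an invertible block triangular matrix. By (4.2), the matrices of $K$ and $\tilde K$ are then invertible. Hence $H_n\neq0$. ∎

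This completes the proof of Theorem 1.

## 6. Linear relations and twins

We now turn to Theorem 2. In this section $R_x$ is any sequence (2.1) that satisfies (i) and (ii).

For a finite set $T$ of positive integers, let $\mathcal L(T)$ be the space of relations
$$
\sum_{x\in T}l_x(z)R_x(z)=0,\qquad \deg l_x\le1 .
$$
Let $\rho_x$ denote the relation (2.1) with $n=x$. In this section $[i,k]$ denotes an interval of integers.

**Lemma 1.** *For $1\le i<k$, the relations $\rho_{i+1},\dots,\rho_{k-1}$ form a basis of $\mathcal L([i,k])$. If $|T|\ge2$, then $\dim\mathcal L(T)\le|T|-2$.*

*Proof.* Let $k\ge1$ be the largest index occurring in a relation. Clear denominators and evaluate at $\alpha_k$. By (i), $l_k(\alpha_k)=0$, so we can remove the index $k$ by subtracting a multiple of $\rho_{k-1}$. Thus every relation is a constant combination of the $\rho_x$.

The coefficients of $R_0$ in $\rho_0$ and $\rho_1$ are independent, because $\ell_0(\beta_1)=P_1(\beta_1)\ne0$. So a relation without $R_0$ involves neither $\rho_0$ nor $\rho_1$. If $\rho_x$ is the lowest one involved, then $R_{x-1}$ occurs. This proves the first claim.

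The $\rho_x$ are independent over $\mathbb C(z)$, and those with $x\geq1$ hold on the whole two-dimensional space of solutions. By (ii), this space restricts injectively to $T$. Hence $2\le|T|-\dim\mathcal L(T)$. ∎

Call $T$ *tight* if $|T|\ge2$ and $\dim\mathcal L(T)=|T|-2$. Intervals are tight. We have $\mathcal L(T)\cap\mathcal L(T')=\mathcal L(T\cap T')$ and $\mathcal L(T)+\mathcal L(T')\subset\mathcal L(T\cup T')$. Lemma 1 therefore gives
$$
T,T'\text{ tight and }|T\cap T'|\ge2\quad\Longrightarrow\quad T\cap T'\text{ and }T\cup T'\text{ tight}. \tag{6.1}
$$

**Lemma 2.** *A tight set contains every integer that has at least two elements of the set on each side.*

*Proof.* Suppose that $y\notin T$ is such an integer, and let $i=\min T$, $k=\max T$. Adjoin first $[i,y-1]$ and then $[y+1,k]$ to $T$. By (6.1), $[i,k]\setminus\{y\}$ is tight.

The coefficients of $R_y$ in the elements of $\mathcal L([i,k])$ then span at most a line. Among them are $z-\alpha_y$, $\ell_y$ and $z-\beta_{y+1}$. So $\ell_y(\alpha_y)=0$ and $\beta_{y+1}=\alpha_y$. Now (2.2) gives $P_{y+1}(\beta_{y+1})=0$, contrary to (i). ∎

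Call $x$ and $x+1$ *twins* if $\{x-2,x-1,x+1\}$ and $\{x,x+2,x+3\}$ are both tight.

An index has at most one twin. Indeed, if $x$ had two, then (6.1) would make $\{x-2,x-1,x+1,x+2\}$ tight, contrary to Lemma 2. The positive integers are thus divided into *blocks*, which are pairs of twins and single indices.

A *chain* is a finite sequence of distinct positive integers with the following two properties.

**(C1)** Any three consecutive terms form a tight set.

**(C2)** A tight set of terms contains every term that has at least two elements of the set before it and at least two after it in the sequence.

Consecutive integers form a chain, by Lemma 2. Conversely, a chain can differ only slightly from consecutive integers.

**Lemma 3.** *Let $y_{-9},\dots,y_{10}$ be a chain.*

*(a) The terms $y_0$ and $y_1$ lie in the same block or in adjacent blocks.*

*(b) If $\{y_{-2},y_{-1},y_1\}$ and $\{y_0,y_2,y_3\}$ are tight, then $y_0$ and $y_1$ are twins.*

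*Proof.* Every segment of the chain with at least two terms is tight, by (6.1). Fix $r$ with $-6\le r\le7$, so that $y_r$ has at least three terms on each side.

The terms smaller than $y_r$ form a set that is tight, by (6.1), or has fewer than two elements. By (C2), this set has at most one element on one of the two sides of position $r$. The same holds for the terms larger than $y_r$. There are thus two possibilities:

- $y_r$ is *rising*: at most one earlier term is larger, and at most one later term is smaller.
- $y_r$ is *falling*: at most one earlier term is smaller, and at most one later term is larger.

Suppose that $y_r$ is rising and $y_{r+1}$ is falling. Then some earlier term $y$ satisfies $y_{r+1}<y<y_r$, and some later term $y'$ satisfies $y_r<y'<y_{r+1}$. This is impossible, and so is the opposite case. The statement is invariant under $r\to1-r$, so we may assume that $y_{-6},\dots,y_7$ are all rising. From now on we keep only these terms.

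No term has both a larger predecessor and a smaller successor, since that predecessor would have two smaller successors. Each term therefore takes part in at most one inversion. So the sequence arises from its increasing rearrangement by exchanging disjoint pairs of neighbors. By Lemma 2, the entries of the rearrangement in positions $-5\le r\le6$ are consecutive integers, say $x+r$.

Let $r\in\{-1,0,1\}$, and suppose that positions $r$ and $r+1$ carry $x+r$ and $x+r+1$ in some order. Form two sets:

- the terms before position $r$, together with $x+r+1$;
- the terms after position $r+1$, together with $x+r$.

If both are tight, intersect them with $[x+r-2,x+r+1]$ and $[x+r,x+r+3]$ respectively. This shows that $x+r$ and $x+r+1$ are twins. The criterion applies whenever these two integers have been exchanged, because the two sets are then segments.

It follows that $y_0$ lies in the block of $x$ and $y_1$ in the block of $x+1$. This proves (a).

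For (b), we may assume that $y_0$ and $y_1$ have not been exchanged with each other. If $y_0$ had been exchanged with $y_{-1}$, then $\{y_{-3},y_{-2},y_{-1},y_1\}$ would be tight by (6.1). It would omit $x-1$ while having two elements on each side of it, contrary to Lemma 2. In the same way, $y_1$ has not been exchanged with $y_2$.

So $y_0=x$ and $y_1=x+1$. The hypothesis and (6.1) make the two sets above tight for $r=0$, and the criterion applies. ∎

## 7. The admissible grids

Take an arbitrary dual pair. Tight sets, twins and chains now refer to the sequence $R_x^*$. We first recover a two-diagonal action like that of Section 3. Put
$$
\phi_k(z)=\prod_{j=0}^{k-1}\frac{z-\mu_j}{z-\alpha_{j+1}},\qquad \psi_k(\lambda)=\prod_{j=0}^{k-1}\frac{\lambda-\lambda_j}{\lambda-\alpha^*_{j+1}}.
$$
Expand $R_n$ in $\phi_0,\dots,\phi_n$ and $R_x^*$ in $\psi_0,\dots,\psi_x$. By (2.3), this gives two factorizations of the same matrix into a lower and an upper triangular factor. They differ by a diagonal matrix, so
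$$
R_n(z)=\sum_kC_k\phi_k(z)\psi_k(\lambda_n),\qquad R_x^*(\lambda)=\sum_kC_k\phi_k(\mu_x)\psi_k(\lambda).
$$
Here $C_k\ne0$ by (i). This is the rational form of the split expansion of [2, 4].

Choose any $\alpha_0^*\ne\lambda_0$, and let
$$
\chi_k=(\lambda-\alpha_k^*)\psi_k,\qquad d_k=C_k/(\lambda_k-\alpha_k^*),\qquad d_{-1}=0 .
$$
Note that $\chi_{k+1}=(\lambda-\lambda_k)\psi_k$. For a polynomial $l$ of degree at most one, it follows that
$$
l(\lambda)\sum_kC_k\phi_k(z)\psi_k(\lambda)=\sum_k\xi_k\chi_k(\lambda),\qquad
\xi_k=d_k\,l(\lambda_k)\phi_k(z)-d_{k-1}\,l(\alpha^*_{k-1})\phi_{k-1}(z). \tag{7.1}
$$
The matrix $\chi_k(\lambda_n)$ is triangular with nonzero diagonal. So the values of such a series at the points $\lambda_n$ determine its coefficients.

**Lemma 4.** *Let $z$ be transcendental over $\mathbb C$, and let $l\ne0$ have coefficients in a field containing $\mathbb C(z)$. For $k\ge2$, the coefficients $\xi_k,\xi_{k+1},\xi_{k+2}$ do not all vanish.*

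*Proof.* Suppose they do. The equation $\xi_k=0$ lets us rescale $l$ so that
$$
l(\lambda_k)=d_{k-1}(z-\alpha_k),\qquad l(\alpha^*_{k-1})=d_k(z-\mu_{k-1}).
$$
The three equations are then identities in $z$. We may put $z=\mu_x$ with $x=k$ or $x=k+1$, and $l$ remains nonzero.

By (7.1), $lR_x^*$ is a combination of $\chi_0,\dots,\chi_{k-1}$. Hence $lP_x^*$ is divisible by $\prod_{j=k-1}^x(\lambda-\alpha_j^*)$. Since $P_x^*(\alpha_x^*)\ne0$, the factor $l$ is proportional to $\lambda-\alpha_x^*$, and so $P_x^*(\alpha^*_{k-1})=0$. Thus $P_k^*$ and $P_{k+1}^*$ have a common zero, contrary to (i). ∎

Consider the Zariski closure in $\mathbb C^{20}$ of the points $(\mu_{x-9},\dots,\mu_{x+10})$, $x\ge10$. Let $Z$ be one of its irreducible components of positive dimension, with coordinates $z_{-9},\dots,z_{10}$. The points just listed that lie in $Z$ are dense in it, so no coordinate is constant. A point of $Z$ will be called a *grid point* if it has the form $(\mu_{y_{-9}},\dots,\mu_{y_{10}})$.

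For a set $J$ of positions, consider the rank of the $2|J|$ sequences
$$
(R_n(z_r))_n,\qquad(\lambda_nR_n(z_r))_n,\qquad r\in J.
$$
At a grid point with distinct positive indices, (2.3) shows that this rank is $2|J|-\dim\mathcal L(\{y_r:r\in J\})$.

For each $J$, choose a nonzero minor of maximal size over the function field $\mathbb C(Z)$. Let $Z^\circ$ be the dense open subset where all these minors are nonzero and where the coordinates are distinct and differ from $\mu_0$. All grid points of $Z^\circ$ then have the same tight sets of positions. One of them has consecutive indices. Hence
$$
\text{the indices of every grid point of }Z^\circ\text{ form a chain.} \tag{7.2}
$$

**Lemma 5.** *The component $Z$ is a curve. With finitely many exceptions, a point of $Z$ that has one coordinate in the grid is a grid point.*

*Proof.* Take three consecutive coordinates and call them $z_{(1)},z_{(2)},z_{(3)}$. The generic ranks are those at consecutive indices. So there is a relation
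$$
\sum_{i=1}^3l_i(\lambda_n)R_n(z_{(i)})=0\qquad(n\ge0),
$$
where the $l_i$ are nonzero polynomials of degree at most one over $\mathbb C(Z)$. By (7.1), the corresponding vectors $\boldsymbol\xi_k=(\xi_k^{(1)},\xi_k^{(2)},\xi_k^{(3)})$ have coordinate sum zero.

Fix a normal projective model of $Z$, and define the degree of a nonzero function as the degree of its divisor of zeros. Degree is subadditive under sums, products and quotients. For $0\le e\le3$, the function $\xi^{(i)}_{k+e}/\phi_k(z_{(i)})$ is built from the coefficients of $l_i$ and a bounded number of Möbius images of $z_{(i)}$. Its degree is therefore bounded independently of $k$.

We claim that the ratios $\phi_k(z_{(i)})/\phi_k(z_{(j)})$ have bounded degree along an infinite sequence of $k$. There are two cases.

1. The vectors $\boldsymbol\xi_k,\dots,\boldsymbol\xi_{k+3}$ span a plane for infinitely many $k$. For these $k$, the three functions $\phi_k(z_{(i)})$ satisfy two independent linear equations with coefficients of bounded degree. Cramer's rule gives the claim.

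2. For all large $k$, these four vectors span at most a line. By Lemma 4, any three consecutive ones already span this line, and the line lies in no coordinate plane. The line is therefore independent of $k$. For the infinitely many $k$ with $\boldsymbol\xi_k\ne0$, the ratios $\xi_k^{(i)}/\xi_k^{(j)}$ are fixed nonzero functions, and the claim follows again.

Now consider a prime divisor on which $z_{(i)}$ is a constant belonging to the grid, while $z_{(j)}$ is not. The ratio $\phi_k(z_{(i)})/\phi_k(z_{(j)})$ vanishes on this divisor for all large $k$. By the claim, there are only finitely many such divisors.

If $z_{(i)}$ and $z_{(j)}$ were algebraically independent, then for all large $x$ the fiber $z_{(i)}=\mu_x$ would contain a divisor on which $z_{(j)}$ is not constant. This has just been excluded. So consecutive coordinates are algebraically dependent, and $Z$ is a curve. The finiteness of the exceptional divisors now gives the second assertion. ∎

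*Proof of Theorem 2.* For each of the finitely many curves $Z$, take the closure of its image under $(z_0,z_1)$, together with the mirror image of this curve in the diagonal. Let $\Gamma$ be the union of all these plane curves. It is symmetric, contains no horizontal or vertical line, and contains $(\mu_x,\mu_{x+1})$ for all large $x$.

Combine Lemma 5, (7.2) and Lemma 3(a). For large $x$, every point of $\Gamma$ above $\mu_x$ has the form $(\mu_x,\mu_y)$, where $y\ne x$ lies in the block of $x$ or in an adjacent block. In particular $\Gamma$ does not contain the diagonal, so its reduced equation is symmetric.

Suppose first that there are only finitely many twins. Then $y=x\pm1$ for large $x$. The equation of $\Gamma$ has degree at most two in each variable, and (a) holds.

Suppose now that there are infinitely many twins. Then some $Z^\circ$ contains a point with consecutive indices whose two central indices are twins. All grid points of this $Z^\circ$ have the same tight sets of positions. By Lemma 3(b), their central indices are twins too.

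Let $\Gamma_0$ be the plane curve coming from this $Z$. For large $x$ it has a point above $\mu_x$, and any such point is $(\mu_x,\mu_y)$ with $y$ the unique twin of $x$. The same is true for the other projection. So every large index has a twin, and $\Gamma_0$ is the graph of a Möbius transformation that exchanges the grid values of twins. This transformation is an involution, and we may normalize it to $z\to-z$. We obtain $\mu_{x_0+2j+1}=-\mu_{x_0+2j}$ for a suitable $x_0$.

Put $\nu_j=\mu_{x_0+2j}^2$, and map the components of $\Gamma$ other than $\Gamma_0$ by $(z,z')\to(z^2,z'^2)$. The image is a symmetric curve that contains $(\nu_j,\nu_{j+1})$ for large $j$. Its only points above $\nu_j$, for large $j$, are $(\nu_j,\nu_{j\pm1})$. Its equation is therefore symmetric, of degree at most two in each variable. After increasing $x_0$, (b) holds. ∎

The proof also explains the cancellation met in Section 4. If $x$ and $x+1$ are twins, then by Lemma 1 a nontrivial combination of $\rho_{x-1}$ and $\rho_x$ omits $R_x^*$. This forces $\ell^*_x(\alpha_x^*)=0$, and hence $P^*_{x+1}(\alpha_x^*)=0$. A grid that fails (a) thus requires a cancellation at every second large index.

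## 8. Conclusion

A pencil of Heun operators acting two-diagonally on an elliptic Pochhammer basis has produced the self-dual kernel (4.2). Its rational functions satisfy a nondegenerate $R_{II}$ recurrence and have finite biorthogonal truncations. They are not limits of the Spiridonov–Zhedanov functions, so a Leonard theorem for general $R_{II}$ recurrences must list at least two elliptic families.

For the grid, the list is now complete. From some index on it is either biquadratic or a biquadratic grid doubled by an involution, and the second case does not reduce to the first.

Two questions remain. We have not shown that (4.2) and its degenerations are the only dual pairs on doubled grids. It would also be of interest to find a continuous biorthogonality measure for these functions, and the algebra generated by their two pencils.
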